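\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Periodicity of Gabor orthonormal bases on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sets $\Lambda$ in the time-frequency plane along which a compactly supported window generates an orthonormal basis of $L^2(\R)$. No structure is assumed on $\Lambda$. We prove that the set of time shifts is always either dense or periodic, and that it cannot be dense if the window has bounded variation. In the periodic case the time shifts lie on a grid of some step $h$, the set $\Lambda$ has the vertical period $1/h$, and the basis splits into Gabor orthonormal bases of $\ell^2(\Z)$. This describes all Gabor orthonormal bases with a compactly supported, piecewise smooth window in terms of discrete ones. Periodicity was previously known for product sets, for lattices, and for some windows supported on one or two intervals.
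\end{abstract}

\section{Introduction}

Write $e(x)=e^{2\pi ix}$, and put $f_z(x)=e(\lambda x)f(x-t)$ for $f\in L^2(\R)$ and $z=(t,\lambda)\in\R^2$. A window $g\in L^2(\R)$ and a countable set $\Lambda\subset\R^2$ define the Gabor system
$$
\G(g,\Lambda)=\{g_z:z\in\Lambda\}.
$$
We always decompose $\Lambda$ as
$$
\Lambda=\bigcup_{t\in T}\{t\}\times\Lambda_t ,\qquad \Lambda_t\neq\emptyset ,
$$
and call $T$ the set of \emph{time shifts} and the sets $\Lambda_t$ the \emph{fibers}. A basic problem of time-frequency analysis is to describe the pairs $(g,\Lambda)$ for which $\G(g,\Lambda)$ is an orthonormal basis of $L^2(\R)$. We refer to \cite{Gr} for background.

The simplest examples come from a set $K$ that is both a translational tile and a spectral set. If $|g|=|K|^{-1/2}\chi_K$, the translates $K+t$, $t\in T$, tile $\R$, and each $\Lambda_t$ is a spectrum for $K$, then $\G(g,\Lambda)$ is an orthonormal basis. Gabardo, Lai and Wang \cite{GLW} call such sets $\Lambda$ \emph{standard}. They proved that the unit interval admits only standard sets. For the unit square they found bases whose time shifts are neither periodic nor discrete.

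In dimension one, compact support is known to force rigidity in several related problems. Tilings by a bounded tile are periodic and rational \cite{LaW}, and spectra of bounded sets are periodic \cite{BM,IK}. For Gabor bases with a general compactly supported window, the known results assume that $\Lambda$ has an algebraic form. Debernardi Pinos and Lev \cite{DL}, improving on Liu and Wang \cite{LiW}, proved that if $\Lambda=T\times S$, then $T$ and $S$ are periodic. Liehr \cite{Li} recently proved that if $\Lambda$ is a lattice, then $T$ is an arithmetic progression, as Han and Wang had conjectured. For an arbitrary $\Lambda$, the only windows understood, to our knowledge, are the indicator of an interval \cite{GLW} and most indicators of two intervals \cite{AAK}. Those proofs rest on a tight orthogonal packing region, which is not available in general.

The difficulty with an arbitrary $\Lambda$ is that $T$ could a priori be dense, with every fiber a single point. Our main result rules this out for all windows of bounded variation, and determines the structure of $\Lambda$.

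\begin{theorem}\label{th1}
Let $g$ be a compactly supported function of bounded variation and let $\Lambda\subset\R^2$ be countable. Then $\G(g,\Lambda)$ is an orthonormal basis of $L^2(\R)$ if and only if there is $h>0$ such that
\begin{enumerate}
\item[(a)] $T$ is periodic and $T-T\subset h\Z$;
\item[(b)] $\Lambda+(0,1/h)=\Lambda$;
\item[(c)] for almost every $x$, the sequences
$$
\bigl(\sqrt h\,e(\lambda nh)\,g(x+nh-t)\bigr)_{n\in\Z},\qquad (t,\lambda)\in\Lambda,\quad 0\le\lambda<1/h,
$$
form an orthonormal basis of $\ell^2(\Z)$.
\end{enumerate}
\end{theorem}

By (a), the system in (c) is a discrete Gabor system generated by one finitely supported sequence. The theorem covers every compactly supported piecewise $C^1$ window, and in particular the indicator of every finite union of intervals. Half of the proof needs no regularity at all, and gives the following dichotomy.

\begin{theorem}\label{th2}
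Let $g\in L^2(\R)$ have compact support and let $\G(g,\Lambda)$ be an orthonormal basis. The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is not dense in $\R$;
\item[(ii)] some fiber satisfies $\limsup_{R\to\infty}\#(\Lambda_t\cap[-R,R])/R>0$;
\item[(iii)] conditions {\rm(a)--(c)} hold for some $h>0$.
\end{enumerate}
In this case the fibers are translates of finitely many sets.
\end{theorem}

If $\Lambda$ is a product, then $T$ is uniformly discrete, so Theorem \ref{th2} contains the periodicity theorem of \cite{DL}. We do not know whether bounded variation can be dropped from Theorem \ref{th1}. What remains open is exactly whether a rougher compactly supported window can have a dense set of time shifts. By \cite{Li}, $\Lambda$ could not then be a lattice.

The first consequence concerns the Fuglede--Gabor problem \cite{LM}, which asks whether a set whose normalized indicator generates a Gabor orthonormal basis must tile and be spectral. We do not settle it, but we obtain a multiple tiling.

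\begin{Cor}\label{cor1}
Let $K$ be a finite union of bounded intervals. If $|K|^{-1/2}\chi_K$ generates a Gabor orthonormal basis along some set $\Lambda$, then $\sum_n\chi_K(x+nh)$ is constant almost everywhere for some $h>0$.
\end{Cor}

The second consequence contains both \cite[Theorem 1.3]{GLW}, where $g=\chi_{[0,1]}$ and $\Lambda$ is arbitrary, and \cite[Theorem 1.2]{LiW}, where $g$ is supported exactly on an interval and $\Lambda$ is a product.

\begin{Cor}\label{cor2}
Suppose that $\{g\ne0\}$ is almost everywhere equal to $[0,L]$ and that $\G(g,\Lambda)$ is an orthonormal basis. Assume that $g$ has bounded variation, or just that $T$ is not dense. Then $|g|=L^{-1/2}\chi_{[0,L]}$, the set $T$ is a translate of $L\Z$, and each fiber is a translate of $L^{-1}\Z$.
\end{Cor}

For other supports, $\Lambda$ need not be standard. Example \ref{ex} gives a basis with overlapping translates for a union of three intervals.

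The proof has three parts. First, a single gap in $T$ forces every fiber to have a spectral gap. From there we reach periodicity by the methods of \cite{IK,KLe} and \cite{KLa}, and rationality by studying zeros of exponential sums on $\Z$, as in \cite{LaW}. Second, when a basis is translated by $y$, its mass flows across any given time at the rate $y$. For a window of bounded variation this flow can only be carried by coinciding jumps, so the time shifts must concentrate. This step is modeled on Battle's proof of the Balian--Low theorem \cite{Ba} and on Kitaev's flow of a unitary matrix \cite[Appendix C]{Ki}; the estimate of the flow resembles that of \cite{CET}. The concentration yields a limit of vertical translates of $\Lambda$ to which Theorem \ref{th2} applies. Third, we pass from the limit back to $\Lambda$ by a boundary value argument in the spirit of \cite{BM}.

Section 2 fixes notation and collects known tools. Theorem \ref{th2} is proved in Section 3 and Theorem \ref{th1} in Section 4. The corollaries and the examples are in Section 5.

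\section{Preliminaries}

We use $\widehat f(\xi)=\int f(x)e(-\xi x)\,dx$, and write $z=(t,\lambda)$, $z'=(t',\lambda')$. Except in Lemma \ref{fiberization}, $\G(g,\Lambda)$ is an orthonormal basis and $g$ has compact support. After a translation, the smallest closed interval outside which $g$ vanishes almost everywhere is $[0,L]$. Put
$$
G_u(x)=g(x)\overline{g(x-u)},\qquad U=\{u\in\R:G_u\ne0\text{ in }L^1\}.
$$
For $0\le u\le L$, the function $G_u$ is supported in $[u,L]$. The set $U$ is open. It meets $(L-2\varepsilon,L)$ for every $\varepsilon>0$, because
$$
\int_{L-2\varepsilon}^L\|G_u\|_1\,du\ge\int_{L-\varepsilon}^L|g|\cdot\int_0^\varepsilon|g|>0 .
$$
Orthogonality means that
\begin{equation}\label{orth}
\widehat{G_{t'-t}}(\lambda'-\lambda)=0\qquad\text{for distinct }z,z'\in\Lambda .
\end{equation}
By continuity, $\Lambda$ is uniformly discrete, with a separation constant that depends only on $g$. Its upper and lower Beurling densities are both $1$ \cite{RS}.

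\begin{Lem}\label{zeros}
Let $F\in L^1(\R)$ be non-zero and supported in an interval of length $\ell$.
\begin{enumerate}
\item[(i)] The number $n(R)$ of zeros of $\widehat F$ in $[-R,R]$ is finite, and $\limsup n(R)/R\le C\ell$ with an absolute constant $C$.
\item[(ii)] $\widehat F$ does not vanish on any periodic set of density at least $\ell$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) follows from Jensen's formula. For (ii), suppose that $\widehat F$ vanishes on $\{\xi_1,\dots,\xi_k\}+b\Z$, where the $\xi_j$ are distinct modulo $b$ and $k/b\ge\ell$. Then $\sum_nF(x+n/b)e(-\xi_jn/b)=0$ for each $j$ and almost every $x$. Only $k$ consecutive values of $n$ contribute. This is a Vandermonde system, so $F=0$.
\end{proof}

A measure $\mu$ is \emph{translation bounded} if $\sup_x|\mu|([x,x+1])<\infty$. The following facts are standard; see \cite{KLa,KLe}.

\begin{Lem}\label{measures}
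Let $\mu$ be a translation bounded measure on $\R$.
\begin{enumerate}
\item[(i)] If $F\in L^1$ and $\mu*F=0$, then $\widehat\mu$ vanishes on the open set $\{\widehat F\ne0\}$.
\item[(ii)] If $F\in L^1$ is non-zero with compact support and $\mu*F$ is constant, then $\widehat\mu=\sum\beta(\zeta)\delta_\zeta$, where $\beta$ is bounded and $\zeta$ runs over $\{0\}\cup\{\widehat F=0\}$.
\item[(iii)] If $\mu$ is supported on a half-line and $\widehat\mu$ vanishes on an open interval, then $\mu=0$.
\end{enumerate}
\end{Lem}

Part (i) is a form of Wiener's lemma. Part (ii) follows from it, since a bounded function whose spectrum is one point is a multiple of a character. In (iii), $\widehat\mu$ is the boundary value of a function analytic in a half-plane.

We also need two classical theorems. The first is a consequence of Cohen's idempotent theorem.

\begin{theorem}[Meyer \cite{Me}; see \cite{KLa}]\label{meyer}
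Let $A\subset\R$ be locally finite, and let $\mu=\sum_{a\in A}c_a\delta_a$ be tempered, with the $c_a$ in a finite subset of $\mathbb C\setminus\{0\}$. If $\widehat\mu$ is a measure and $|\widehat\mu|([-R,R])=O(R)$ as $R\to\infty$, then $A$ differs by a finite set from a finite union of progressions $\alpha_j\Z+\beta_j$.
\end{theorem}

\begin{theorem}[Skolem--Mahler--Lech \cite{Le}]\label{sml}
Let $\alpha_j\in\mathbb C$ and $\omega_j\in\mathbb C\setminus\{0\}$ for $1\le j\le n$. The set of $k\in\Z$ with $\sum_j\alpha_j\omega_j^k=0$ is the union of a finite set and finitely many residue classes.
\end{theorem}

The next lemma proves the ``if'' part of Theorem \ref{th1}.

\begin{Lem}\label{fiberization}
Let $g\in L^2(\R)$ and suppose that {\rm(b)} holds. Then $\G(g,\Lambda)$ is an orthonormal basis if and only if {\rm(c)} holds.
\end{Lem}

\begin{proof}
By dilation we may take $h=1$. Identify $f\in L^2(\R)$ with the element $x\mapsto(f(x+n))_n$ of $L^2([0,1);\ell^2(\Z))$. For $z\in\Lambda$ with $0\le\lambda<1$, let $v_z(x)$ be the sequence in (c) multiplied by $e(\lambda x)$. The Gabor system becomes $\{e(kx)v_z(x)\}$ with $k\in\Z$. By uniqueness of Fourier coefficients, it is orthonormal if and only if the $v_z(x)$ are orthonormal for almost every $x$. In that case the sum of the squared moduli of the coefficients of $f$ is $\int_0^1\sum_z|\ip{f(x)}{v_z(x)}|^2dx$. This equals $\|f\|^2$ for all $f$ if and only if the $v_z(x)$ are complete for almost every $x$.
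\end{proof}

\section{Bases with a gap in the time shifts}

No regularity of $g$ is assumed in this section. We write $\delta_S=\sum_{s\in S}\delta_s$. The following lemma drives the whole section.

\begin{Lem}\label{gap}
Suppose that $T\cap(c,c+\Delta)=\emptyset$, where $0<\Delta\le L$. Then, for every $t\in T$, the Fourier transform of $\delta_{\Lambda_t}$ vanishes on $U\cap(L-\Delta,L)$.
\end{Lem}

\begin{proof}
Split $\Lambda$ into the part $\Lambda^-$ with $t\le c$ and the part $\Lambda^+$ with $t\ge c+\Delta$. Fix $u_0\in U\cap(L-\Delta,L)$, and take $\delta>0$ with $2\delta<u_0$ and $L-u_0+2\delta<\Delta$. Put
$$
\varphi=\chi_{[u_0-\delta,u_0+\delta]},\qquad\psi=\chi_{[-\delta,\delta]},\qquad
\Phi(w)=\ip{\varphi}{g_w}\overline{\ip{\psi}{g_w}}.
$$
Then $\Phi\in L^1(\R^2)$. The functions $\varphi_{(s,\eta)}$ and $\psi_{(s,\eta)}$ are orthogonal, so Parseval's identity gives
$$
\sum_{z\in\Lambda}\Phi(t-s,\lambda-\eta)=0,\qquad \sum_{z\in\Lambda}|\Phi(t-s,\lambda-\eta)|\le2\delta
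$$
for all $(s,\eta)$. Now $\Phi(r,\xi)=0$ unless $u_0-L-\delta<r<\delta$, and this interval is shorter than $\Delta$. For a given $s$, therefore, at most one of $\Lambda^+$ and $\Lambda^-$ contributes. Hence the sum over $\Lambda^+$ alone is zero for all $(s,\eta)$.

All terms of that sum vanish when $s$ is very negative. We may thus multiply it by $e^{-\kappa s}$, with $\kappa>0$, and integrate in $s$. This gives
\begin{equation}\label{laplace}
\sum_{z\in\Lambda^+}e^{-\kappa t}\,\Phi_\kappa(\lambda-\eta)=0,\qquad
\Phi_\kappa(\xi)=\int e^{\kappa r}\Phi(r,\xi)\,dr .
\end{equation}
By Plancherel's theorem,
$$
\int\Phi_\kappa(\xi)e(u\xi)\,d\xi=\int\varphi(x)\psi(x-u)e^{\kappa x}\,dx\cdot\int\overline{G_u(x)}\,e^{-\kappa x}\,dx .
$$
At $u=u_0$ the first factor is positive and the second is a non-zero entire function of $\kappa$. By continuity, the product is non-zero for all $\kappa$ in some open interval $I\subset(0,\infty)$ and all $u$ in some neighborhood $U_0$ of $u_0$.

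The measure $\sum_{z\in\Lambda^+}e^{-\kappa t}\delta_\lambda$ is translation bounded. By \eqref{laplace} and Lemma \ref{measures}(i), its Fourier transform vanishes on $U_0$ when $\kappa\in I$. So for $\phi\in C_c^\infty(U_0)$ we have
$$
\sum_{t\in T,\ t\ge c+\Delta}e^{-\kappa t}\sum_{\lambda\in\Lambda_t}\widehat\phi(\lambda)=0,\qquad\kappa\in I .
$$
The left side is the Laplace transform of a translation bounded measure on a half-line. That measure must be zero, so each inner sum vanishes. This proves the claim for $t\ge c+\Delta$. For $t\le c$, use $\Lambda^-$ and $\kappa<0$.
\end{proof}

For the rest of the section we assume that $T$ is not dense. The next argument is essentially that of \cite{IK}.

\begin{Lem}\label{fibers}
The fibers are translates of finitely many periodic sets.
\end{Lem}

\begin{proof}
The set $Z=\{0\}\cup\{\widehat{G_0}=0\}$ is locally finite. By \eqref{orth} and Lemma \ref{gap}, there is an open interval $W$ such that all fibers belong to the family $\mathcal S$ of non-empty sets $S$ satisfying
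$$
S-S\subset Z,\qquad \widehat{\delta_S}=0\ \text{ on }W .
$$
These sets are uniformly separated. The family is invariant under translations and closed under non-empty local limits.

There is $R_1$ such that each $S\in\mathcal S$ meets every interval of length $R_1$. Otherwise, translating an endpoint of a long gap to $0$ and passing to a limit, we would get a member of $\mathcal S$ contained in a half-line. This contradicts Lemma \ref{measures}(iii).

Next, there is $R_2$ such that two members of $\mathcal S$ that agree on an interval of length $R_2$ are equal. Otherwise we can find $S_n,S_n'\in\mathcal S$ with $0\in S_n\setminus S_n'$ that agree on $[-n,0)$ for all $n$, or on $(0,n]$ for all $n$. Consider the first case; the second is symmetric. For large $n$ the two sets share a point of $Z\cap[-R_1-1,0]$. So both lie in the fixed locally finite set $Z+(Z\cap[-R_1-1,0])$. Along a subsequence they converge to sets $S,S'\in\mathcal S$ that agree on $(-\infty,0)$, with $0\in S\setminus S'$. Lemma \ref{measures}(iii), applied to $\delta_S-\delta_{S'}$, gives a contradiction.

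A member of $\mathcal S$ that contains $0$ lies in $Z$ and is determined by its part in $[0,R_2]$. Hence there are finitely many such members. For $S\in\mathcal S$, two of the infinitely many translates $S-\lambda$, $\lambda\in S$, must coincide. Thus $S$ is periodic.
\end{proof}

Let $b_t$ be the least period of $\Lambda_t$, and define
\begin{equation}\label{ct}
c_t(u)=\lim_{R\to\infty}\frac1{2R}\sum_{\lambda\in\Lambda_t\cap[-R,R]}e(\lambda u),\qquad D_t=c_t(0).
\end{equation}
Then $c_t(u)=0$ unless $u\in b_t^{-1}\Z$, we have $|c_t(u)|\le D_t$, and $\widehat{\delta_{\Lambda_t}}=\sum_u\overline{c_t(u)}\delta_u$. The densities $D_t$ take finitely many positive values. Since $\Lambda$ is uniformly discrete, the number of points of $T$ in a unit interval is bounded. Hence the measures
$$
\sigma_u=\sum_{t\in T}c_t(u)\delta_t
$$
are translation bounded. They are zero for all but finitely many $u\in[-L,L]$.

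Let $P_t$ be the orthogonal projection onto the closed span of $\{g_{(t,\lambda)}:\lambda\in\Lambda_t\}$. Poisson summation gives the Walnut representation
\begin{equation}\label{walnut}
P_tf(x)=\sum_uc_t(u)\,G_u(x-t)\,f(x-u)
\end{equation}
for bounded, compactly supported $f$. Applying $\sum_tP_t=I$ to functions supported in short intervals, we obtain
\begin{equation}\label{complete}
\sigma_0*|g|^2=1,\qquad\sigma_u*G_u=0\quad(u\ne0)\qquad\text{almost everywhere.}
\end{equation}

\begin{Prop}\label{periodic}
The measure $\sigma_0$, and hence the set $T$, has a period $a>0$.
\end{Prop}

\begin{proof}
By \eqref{complete} and Lemmas \ref{measures}(ii) and \ref{zeros}(i), Theorem \ref{meyer} applies to $\sigma_0$. So, up to a finite set, $T$ is a finite union of arithmetic progressions. Let $\varepsilon=\min(L,\min_tD_t)$. By \eqref{orth} and Lemma \ref{zeros}(ii), the set $T-T$ misses the non-empty open set $U\cap(L-\varepsilon,L)$. Therefore the steps of the progressions are commensurable, and $T$ lies in finitely many cosets of some $\alpha\Z$.

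The restrictions of the translates $\sigma_0(\cdot+n\alpha)$ to $[0,L+1]$ take finitely many values. So for some $a>0$ the measure $\rho=\sigma_0-\sigma_0(\cdot-a)$ vanishes on an interval of length $L+1$. Also $\rho*|g|^2=0$. Suppose that $\rho$ has atoms to the right of this interval, and let $t$ be the first. On a small interval $(t,t+\varepsilon')$ we have $\rho*|g|^2=\rho(\{t\})|g(\cdot-t)|^2$, which is not zero almost everywhere. This is a contradiction. Atoms on the left are excluded in the same way, so $\rho=0$.
\end{proof}

\begin{Prop}\label{rational}
We have $T-T\subset a\Q$.
\end{Prop}

\begin{proof}
Write $T=\{\tau_1,\dots,\tau_n\}+a\Z$ with the $\tau_j$ distinct modulo $a$. Put $T_1=T\cap(\tau_1+a\Q)$ and $\omega_j=e(-\tau_j/a)$. Fix $u\in U$. Let $\sigma_{u,j}$ and $\sigma_u'$ be the restrictions of $\sigma_u$ to $\tau_j+a\Z$ and to $T_1$. We claim that $\sigma_u'*G_u$ is a trigonometric polynomial.

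For $k\in\Z$ we have $\widehat{\sigma_{u,j}}(\cdot+k/a)=\omega_j^k\,\widehat{\sigma_{u,j}}$, and so
$$
\widehat{\sigma_u}(\cdot+k/a)=\sum_j\omega_j^k\,\widehat{\sigma_{u,j}} .
$$
Solving this Vandermonde system expresses each $\widehat{\sigma_{u,j}}$ as a combination of translates of $\widehat{\sigma_u}$. By \eqref{complete} and Lemma \ref{measures}(ii), $\widehat{\sigma_{u,j}}$ is therefore an atomic measure with locally finite support. That support has period $1/a$, so it consists of finitely many cosets $\zeta+a^{-1}\Z$.

On such a coset, the masses of $\widehat{\sigma_u}$ and $\widehat{\sigma_u'}$ at $\zeta+k/a$ have the form
$$
\beta(k)=\sum_j\alpha_j\omega_j^k,\qquad\beta'(k)=\sum_{j:\,\tau_j\in T_1}\alpha_j\omega_j^k .
$$
Suppose that $\beta$ vanishes on a residue class modulo $q$. After splitting it into smaller classes, we may assume that $\omega_j^q=\omega_1^q$ exactly when $\tau_j\in T_1$. Linear independence of characters then shows that $\beta'$ vanishes on the class too. By Theorem \ref{sml}, for all but finitely many $k$, the condition $\beta'(k)\ne0$ implies $\beta(k)\ne0$. This in turn implies $\widehat{G_u}(\zeta+k/a)=0$, unless $\zeta+k/a=0$. Hence $\widehat{G_u}\,\widehat{\sigma_u'}$ has finite support, and the claim follows.

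By \eqref{walnut}, the non-zero projection $P=\sum_{t\in T_1}P_t$ is thus a finite linear combination of the operators $\pi(w):f\mapsto f_w$. These operators are linearly independent, and $\pi(w)\pi(w')$ is a non-zero multiple of $\pi(w+w')$. Order $\R^2$ lexicographically, and let $w$ be the largest point occurring in $P$. Then $2w$ occurs in $P^2=P$, so $w\le0$. Likewise the smallest point is at least $0$. So $P$ is a scalar. Hence $P=I$ and $T_1=T$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.}
Clearly (iii) implies (ii). Assume that (ii) holds for $t$. By \eqref{orth} and Lemma \ref{zeros}(i), for small $\varepsilon>0$ the set $T$ misses the non-empty open set $t+(U\cap(L-\varepsilon,L))$. This gives (i).

Assume (i). By Propositions \ref{periodic} and \ref{rational}, $T\subset t_0+h_0\Z$ with $a=Nh_0$ for some integer $N$. We show that every $b_th_0$ is rational. Fix $t_1\in T$ and let
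$$
T_2=\{t\in T:D_t/D_{t_1}\in\Q\},\qquad H(x)=\sum_{t\in T_2}D_t|g(x-t)|^2 .
$$
The set $T_2$ has period $a$. Let $t\in T_2$ and $t'\in T\setminus T_2$. Since $b_tD_t$ and $b_{t'}D_{t'}$ are integers, $b_t/b_{t'}$ is irrational. Then $\Lambda_{t'}-\Lambda_t$ is dense, and \eqref{orth} gives $g(\cdot-t)g(\cdot-t')=0$. By \eqref{complete}, $H$ takes only the values $0$ and $1$ almost everywhere. Now
$$
\sum_{n=0}^{N-1}H(x+nh_0)=d\cdot\sum_{n\in\Z}|g(x-t_0+nh_0)|^2,\qquad d=\sum_{t\in T_2\cap[0,a)}D_t .
$$
The same identity with $T$ in place of $T_2$ shows that the series on the right is constant. It therefore equals its mean $1/h_0$. So $d/h_0$ is an integer. As $d$ is a positive rational multiple of $D_{t_1}$, the number $b_{t_1}h_0$ is rational.

There are finitely many values $b_t$. Choose an integer $M\ge1$ such that $M/h_0$ is a multiple of all of them, and put $h=h_0/M$. Then (a) and (b) hold, and (c) follows from Lemma \ref{fiberization}. The last assertion is Lemma \ref{fibers}. \qquad$\Box$

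\section{Windows of bounded variation}

In this section $g$ has bounded variation, and the finite measure $\nu$ is its distributional derivative. Constants $C$, and implied constants, depend only on $g$.

We normalize functions of bounded variation so that each value is the mean of the two one-sided limits. With this convention the product rule $d(f_1f_2)=f_1\,df_2+f_2\,df_1$ holds. For compactly supported $F$ of bounded variation,
\begin{equation}\label{decay}
|\widehat F(\xi)|\le\min\bigl(\|F\|_1,\ \operatorname{Var}(F)/|\xi|\bigr).
\end{equation}

Fix $0<y<1$ and write $z^y=z+(y,0)$. The system $\{g_{z^y}:z\in\Lambda\}$ is also an orthonormal basis. Hence
$$
p(z,z')=|\ip{g_{z^y}}{g_{z'}}|^2,\qquad z,z'\in\Lambda,
$$
is a doubly stochastic matrix. Let $\Lambda^R$ be the part of $\Lambda$ with $|\lambda|\le R$. The net flow of $p$ across the time $s$ is
$$
j_R(s)=\sum_{z,z'\in\Lambda^R}p(z,z')\bigl(\mathbf 1_{t\le s}-\mathbf 1_{t'\le s}\bigr).
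$$

\begin{Lem}\label{flow}
We have $j_R(0)/(2R)\to y$ as $R\to\infty$.
\end{Lem}

\begin{proof}
Let $x_0=\int x|g(x)|^2dx$ and $g^\sharp(x)=(x-x_0)g(x)$, so that $\ip{g^\sharp}{g}=0$. Define
$$
q_1(z,z')=\ip{g^\sharp_{z^y}}{g_{z'}}\overline{\ip{g_{z^y}}{g_{z'}}},\qquad
q_2(z,z')=\ip{g_{z^y}}{g^\sharp_{z'}}\overline{\ip{g_{z^y}}{g_{z'}}}.
$$
Since $(x-t-y-x_0)-(x-t'-x_0)=t'-t-y$, we have
\begin{equation}\label{commutator}
(t'-t)\,p=y\,p+q_1-q_2 .
\end{equation}
Parseval's identity in the two bases gives $\sum_{z'}q_1(z,z')=0$ and $\sum_zq_2(z,z')=0$.

The kernels $p,q_1,q_2$ vanish for $|t-t'|>L+1$, and by \eqref{decay} they are $O((1+|\lambda-\lambda'|)^{-2})$. Let $Q=[-N,N]\times[-R,R]$ with $N,R\ge2$. The pairs with exactly one point in $Q$ contribute $O(R+N\log R)$ to the sum of the modulus of each kernel. Summing \eqref{commutator} therefore gives
$$
\sum_{z,z'\in\Lambda\cap Q}(t'-t)\,p(z,z')=y\,\#(\Lambda\cap Q)+O(R+N\log R).
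$$
The left side equals $\int_{-N}^Nj_R(s)\,ds+O(R)$, because the two expressions differ only in pairs whose times are within $L+1$ of $\pm N$.

Next, $j_R(s)-j_R(0)$ is, up to sign, the difference between the row sums and the column sums of $p$, restricted to $\Lambda^R$, over the points with time between $0$ and $s$. Without the restriction to $\Lambda^R$, each row sum and each column sum would be $1$. Hence $j_R(s)=j_R(0)+O(N\log R)$ for $|s|\le N$. We conclude that
$$
2N\,j_R(0)=y\,\#(\Lambda\cap Q)+O(R+N^2\log R).
$$
Divide by $4NR$, let $R\to\infty$ and then $N\to\infty$, and use that $\Lambda$ has density one.
\end{proof}

We now show that this flow forces the time shifts to concentrate.

\begin{Prop}\label{limit}
The measure $\nu$ has an atom. Moreover, there are real numbers $\Xi_k$ such that $\Lambda-(0,\Xi_k)$ converges locally to a set $\Lambda'$ for which $\G(g,\Lambda')$ is an orthonormal basis satisfying condition {\rm(ii)} of Theorem \ref{th2}.
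\end{Prop}

\begin{proof}
Let $f=g(\cdot-y)-g$, so that $g_{z^y}=g_z+f_z$. For distinct $z,z'\in\Lambda$, put $\alpha=\ip{f_z}{g_{z'}}$ and $\beta=\ip{g_z}{f_{z'}}$. Then $p(z,z')=|\alpha|^2$ and $p(z',z)=|\beta|^2$. The orthogonality of $g_{z^y}$ and $g_{(z')^y}$ gives $\alpha+\beta=-\ip{f_z}{f_{z'}}$. Thus
\begin{equation}\label{cubic}
|p(z,z')-p(z',z)|\le(|\alpha|+|\beta|)\,|\ip{f_z}{f_{z'}}| .
\end{equation}

Put $k(\xi)=\min(y,1/|\xi|)$. Let $\varpi$ be the image of $|\nu|\otimes|\nu|$ under $(s,s')\mapsto s-s'$, and write $m(\tau)=\varpi([\tau-y,\tau+y])$. We have
$$
|f(x)|\le|\nu|([x-y,x]),\qquad|df|\le|\nu|+|\nu|(\cdot-y).
$$
It follows that the function $f\,\overline{f(\cdot-\tau)}$ has $L^1$ norm at most $y\,m(\tau)$ and variation at most $4m(\tau)$. Also $\|f\|_1\le Cy$. By \eqref{decay},
$$
|\alpha|+|\beta|\le Ck(\lambda'-\lambda),\qquad|\ip{f_z}{f_{z'}}|\le Ck(\lambda'-\lambda)\,m(t'-t).
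$$

Now $j_R(0)$ is the sum of $p(z,z')-p(z',z)$ over the pairs in $\Lambda^R$ with $-L-1\le t\le0<t'\le L+1$. There are $O(R)$ choices of $z$. By Lemma \ref{flow} and \eqref{cubic}, for each $y$ there is therefore a point $z\in\Lambda$ with $|t|\le L+1$ and
$$
\sum_{z'\in\Lambda,\ |t'|\le L+1}k(\lambda'-\lambda)^2\,m(t'-t)\ge c_1y .
$$
Here and below $c_1,c_2,\theta,M,\varepsilon$ are positive and independent of $y$. The terms with $|\lambda'-\lambda|>M/y$ contribute at most $Cy/M$. The terms with $m(t'-t)<\varepsilon$ contribute at most $C\varepsilon y$. Every term is at most $Cy^2$. So, for suitable $M$ and $\varepsilon$, at least $c_2/y$ points $z'$ satisfy
$$
|t'|\le L+1,\qquad|\lambda'-\lambda|\le M/y,\qquad m(t'-t)\ge\varepsilon .
$$
Letting $y\to0$, we see that $\varpi$ has an atom, and hence so does $\nu$.

The set $\{m\ge\varepsilon\}$ is covered by at most $\varpi(\R)/\varepsilon$ intervals of length $4y$. So for every $y$ there are intervals $I_y$ and $J_y$, with $I_y\subset[-L-1,L+1]$, such that
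$$
|I_y|\le4y,\qquad|J_y|=2M/y,\qquad\#\bigl(\Lambda\cap(I_y\times J_y)\bigr)\ge2\theta|J_y| .
$$
Given an integer $n\le|J_y|$, there is $\Xi$ such that
\begin{equation}\label{sun}
\#\bigl(\Lambda\cap(I_y\times[\Xi,\Xi+i])\bigr)\ge\theta i,\qquad i=1,\dots,n .
\end{equation}
Indeed, otherwise we could cover $J_y$ by consecutive intervals, each of length $i\le n$ and carrying fewer than $\theta i$ points. This would give fewer than $\theta(|J_y|+n)\le2\theta|J_y|$ points in all.

Take $y_k\to0$ and $n_k\to\infty$, and let $\Xi_k$ be given by \eqref{sun}. Along a subsequence, $I_{y_k}$ shrinks to a point $\tau$ and $\Lambda-(0,\Xi_k)$ converges locally to a set $\Lambda'$. By \eqref{sun}, the fiber $\Lambda'_\tau$ has at least $\theta i$ points in $[0,i]$ for every $i$. The system $\G(g,\Lambda')$ is orthonormal by continuity. For a function in $C_c^1(\R)$, Parseval's identity passes to the limit, since its coefficients are $O((1+|\lambda|)^{-1})$ and vanish for large $|t|$. Hence $\G(g,\Lambda')$ is a basis.
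\end{proof}

Theorem \ref{th2} applies to $\Lambda'$. Its set of time shifts $T'$ is locally finite, and its fibers are periodic. Define $c_\tau(u)$ by \eqref{ct} for $\Lambda'$, and let $g_+$ be the right-continuous version of $g$. By right-continuity, \eqref{complete} now holds at every point:
\begin{equation}\label{pointwise}
\sum_{\tau\in T'}c_\tau(x-x')\,g_+(x-\tau)\,\overline{g_+(x'-\tau)}=\mathbf 1_{x=x'},\qquad x,x'\in\R .
\end{equation}

It remains to return from $\Lambda'$ to $\Lambda$. Let $d\nu_z(x)=e(\lambda x)\,d\nu(x-t)$. For all $z,z'\in\Lambda$, equal or not, we have $(\lambda-\lambda')\ip{g_z}{g_{z'}}=0$. Integrating the derivative of $g_z\overline{g_{z'}}$ therefore gives
\begin{equation}\label{boundary}
\int\overline{g_{z'}}\,d\nu_z+\int g_z\,d\overline{\nu_{z'}}=0 .
\end{equation}
The next lemma bounds every jump of a finite Gabor sum by data at a fixed countable set of points.

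\begin{Lem}\label{jumps}
Let $F=\sum_ja_jg_{z_j}$ and $\mu=\sum_ja_j\nu_{z_j}$ be finite sums with $z_j\in\Lambda$. For $\tau\in T'$ put
$$
E(\tau)=\sum_{s}|\nu(\{s\})|\,\Bigl(|\mu(\{\tau+s\})|+|F((\tau+s)+)|+|F((\tau+s)-)|\Bigr).
$$
There is a constant $C'$, depending only on $g$ and $\Lambda'$, such that for every $x$
$$
|\mu(\{x\})|\le C'\sum_{\tau\in T'\cap[x-L,x]}E(\tau).
$$
\end{Lem}

\begin{proof}
Let $\nu_c$ be the continuous part of $\nu$. For $(\tau,\lambda)\in\Lambda'$ define
\begin{align*}
A_k(\tau,\lambda)&=\int\overline{g_+(x'-\tau)}\,e(-(\lambda+\Xi_k)x')\,d\mu(x'),\\
B_k(\tau,\lambda)&=\int F(\tau+s)\,e(-(\lambda+\Xi_k)s)\,d\overline{\nu_c}(s).
\end{align*}
Choose $w_k=(\tau_k,\lambda_k+\Xi_k)\in\Lambda$ with $(\tau_k,\lambda_k)\to(\tau,\lambda)$. For each $x'$,
$$
\limsup_k|g(x'-\tau_k)-g_+(x'-\tau)|\le|\nu(\{x'-\tau\})| .
$$
By Fatou's lemma,
$$
\Bigl|\int\overline{g_{w_k}}\,d\mu-A_k(\tau,\lambda)\Bigr|\le\sum_s|\nu(\{s\})|\,|\mu(\{\tau+s\})|+o(1).
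$$
Also, $F$ is continuous at $\tau+s$ for $|\nu_c|$-almost every $s$. Therefore
$$
\Bigl|\int F\,d\overline{\nu_{w_k}}\Bigr|\le|B_k(\tau,\lambda)|+\sum_s|\nu(\{s\})|\max_\pm|F((\tau+s)\pm)|+o(1).
$$
By \eqref{boundary}, the two integrals have the same modulus. So, as $k\to\infty$,
\begin{equation}\label{AB}
|A_k(\tau,\lambda)|\le|B_k(\tau,\lambda)|+E(\tau)+o(1).
\end{equation}

We now average over $\lambda$. Let $\sum'$ denote $\frac1{2R}\sum_{\lambda\in\Lambda'_\tau\cap[-R,R]}$, and put $K_{\tau,R}(u)=\sum'e(\lambda u)$. As $R\to\infty$, $K_{\tau,R}$ converges boundedly to $c_\tau$, which vanishes off a countable set. Since $\nu_c$ has no atoms,
\begin{equation}\label{wiener}
\sup_k\,{\sum}'|B_k(\tau,\lambda)|^2\le\|F\|_\infty^2\iint|K_{\tau,R}(s'-s)|\,d|\nu_c|(s)\,d|\nu_c|(s')\longrightarrow0 .
\end{equation}
On the other hand,
\begin{multline*}
\sum_{\tau\in T'}g_+(x-\tau)\,{\sum}'e((\lambda+\Xi_k)x)\,A_k(\tau,\lambda)\\
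=\int e(\Xi_k(x-x'))\sum_{\tau\in T'}K_{\tau,R}(x-x')\,g_+(x-\tau)\overline{g_+(x'-\tau)}\,d\mu(x').
\end{multline*}
By \eqref{pointwise} and dominated convergence, this tends to $\mu(\{x\})$ as $R\to\infty$, uniformly in $k$. Only the finitely many $\tau\in[x-L,x]$ contribute. Estimate the left side by \eqref{AB}, let $k\to\infty$, and then let $R\to\infty$. By \eqref{wiener} and the Cauchy--Schwarz inequality, the terms $B_k$ disappear. This proves the lemma with $C'=\|g\|_\infty\max_\tau c_\tau(0)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
By Lemma \ref{fiberization} and Theorem \ref{th2}, it suffices to show that if $\G(g,\Lambda)$ is an orthonormal basis, then $T$ has no accumulation point. Suppose that there are $z_n=(t_n,\lambda_n)\in\Lambda$ such that $(t_n)$ is strictly monotone and converges to $t_*$. Let $X$ be the countable set of points $\tau+s$, where $\tau\in T'$ and $s$ is an atom of $\nu$. After passing to a subsequence, $e(\lambda_nx)$ converges for every $x\in X$. Put
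$$
F_n=g_{z_n}-g_{z_{n+1}},\qquad\mu_n=\nu_{z_n}-\nu_{z_{n+1}} .
$$

Fix $x\in X$. As $n\to\infty$, the values $g((x-t_n)\pm)$ both tend to the same one-sided limit of $g$ at $x-t_*$. Hence $F_n(x\pm)\to0$. The points $x-t_n$ are distinct, so $\nu(\{x-t_n\})\to0$, and hence $\mu_n(\{x\})\to0$. By dominated convergence, the quantity $E(\tau)$ associated with $F_n$ and $\mu_n$ tends to $0$ for every $\tau\in T'$.

Let $s_0$ be an atom of $\nu$, which exists by Proposition \ref{limit}. The points $t_n+s_0$ are bounded and $T'$ is locally finite. So Lemma \ref{jumps} gives $\mu_n(\{t_n+s_0\})\to0$. However, the numbers $t_n-t_{n+1}$ are non-zero and tend to $0$, so
$$
|\mu_n(\{t_n+s_0\})|\ge|\nu(\{s_0\})|-|\nu(\{s_0+t_n-t_{n+1}\})|\longrightarrow|\nu(\{s_0\})|>0 .
$$
This contradiction completes the proof. \qquad$\Box$

\section{Intervals and unions of intervals}

\noindent{\bf Proof of Corollary \ref{cor1}.}
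The sequences in condition (c) of Theorem \ref{th1} have norm one. So $\sum_n\chi_K(x+nh)=|K|/h$ almost everywhere. \qquad$\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{cor2}.}
By Theorem \ref{th1} or \ref{th2}, conditions (a)--(c) hold and Section 3 applies. Here $U=(-L,L)$. Let $\Delta$ be the largest distance between consecutive points of $T$. It is a multiple of $h$, and $\Delta\le L$ by completeness.

By Lemma \ref{gap}, $c_t(u)=0$ for $L-\Delta<u<L$. So the sequence
$$
c_t(nh)=h\sum_{\lambda\in\Lambda_t\cap[0,1/h)}e(\lambda h)^n
$$
vanishes at $\Delta/h-1$ consecutive integers. It is a sum of $D_t/h$ distinct geometric progressions, so it cannot vanish at $D_t/h$ consecutive integers. Hence $D_t\ge\Delta$ for all $t$. Integrating $\sigma_0*|g|^2=1$ over a period gives $\sum_{t\in T\cap[0,a)}D_t=a$. This is also the sum of the distances between consecutive points of $T$ over one period. It follows that $T$ is a translate of $\Delta\Z$ and that $D_t=\Delta$ for all $t$.

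If $\Delta<L$, there is $u\in\Delta\Z$ with $0<L-\Delta\le u<L$. Then $G_u$ is non-zero and supported in an interval of length at most $\Delta$. By \eqref{orth}, its Fourier transform vanishes on a periodic set of density $\Delta$. This contradicts Lemma \ref{zeros}(ii). So $\Delta=L$, and \eqref{complete} gives $|g|^2=1/L$ on $[0,L]$. Finally, \eqref{orth} shows that each fiber lies in a coset of $L^{-1}\Z$. Being periodic of density $L$, it is the whole coset. \qquad$\Box$

\medskip

The next example shows that ``periodic'' cannot be improved to ``standard'' in Theorem \ref{th1}, even for an indicator window.

\begin{Example}\label{ex}
Let $K=[0,1]\cup[2,6]\cup[7,8]$ and $g=6^{-1/2}\chi_K$. Put $S=\frac12\Z$ and $S'=\frac16\Z\setminus\frac12\Z$. We claim that $\G(g,\Lambda)$ is an orthonormal basis for
$$
\Lambda=(6\Z\times S)\cup\bigl((3+6\Z)\times S'\bigr).
$$
The set $K$ is a fundamental domain of $6\Z$, so $\G(g,6\Z\times\frac16\Z)$ is an orthonormal basis. Let $\mathcal H$ be the closed span of its part indexed by $6\Z\times S$. Then $\mathcal H^\perp$ is spanned by the part indexed by $6\Z\times S'$.

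Up to a null set, $K\cap(K+3)=[3,4]+\{0,2,4\}$. The Fourier transform of its indicator has the factor $1+e(-2\xi)+e(-4\xi)$, which vanishes on $S'=S'-S=S-S'$. Also, $K$ and $K+t$ are disjoint for $|t|\ge9$. So the translation by $3$ maps $\mathcal H^\perp$ into itself. Its square maps $\mathcal H^\perp$ onto itself, so it does too. This proves the claim.

Here $T=3\Z$, and the translates of $K$ cover the line twice. The fibers have densities $2$ and $4$, so none of them is a spectrum for $K$.
\end{Example}

\begin{Example}
Theorem \ref{th2} fails without compact support. Take $g=\widehat{\chi_{[0,1]}}$ and $\Lambda=\bigcup_{k\in\Z}(\Z+a_k)\times\{k\}$. This system is the Fourier transform of a standard basis, so it is an orthonormal basis for any real numbers $a_k$. For $a_k=1/(2+|k|)$, the set $T$ is neither dense nor discrete. In dimension two, the pseudo-standard bases of \cite[Section 3]{GLW} show the same behavior for the indicator of the square.
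\end{Example}

\end{document}
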